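\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\Bes}{\dot B^0_{\infty,\infty}}
\newcommand{\la}{\lambda}

\begin{document}
\title{A short proof of the blow-up criterion for the Euler-Poincar\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the blow-up criterion of Chae and Liu for the Euler-Poincar\'e equations in $\R^N$: the $H^k$ norm of a solution blows up at a finite time if and only if the $\Bes$ norm of its deformation tensor fails to be integrable up to that time. One argument covers all $\alpha\ge0$ and all real $k>N/2+1$. It rests on a three-term identity for the energy in a dyadic shell, and needs no Kato-Ponce, Moser or Calder\'on-Zygmund estimate. We also give brief proofs of the finite time blow-up for $\alpha=0$, of the Liouville type theorem, and of the zero $\alpha$ limit under an energy inequality, which we show cannot be omitted.
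\end{abstract}

\section{Introduction}

We are concerned with the Euler-Poincar\'e system in $\R^N$, $N\ge1$,
$$
(EP)\quad\left\{\begin{aligned}
&\partial_t m+(u\cdot\nabla)m+(\nabla u)^\top m+(\dv u)\,m=0,\\
&m=(1-\alpha\Delta)u,\\
&u(\cdot,0)=u_0,
\end{aligned}\right.
$$
for a velocity $u$ and a momentum $m$, with a parameter $\alpha\ge0$. The system goes back to Holm, Marsden and Ratiu \cite{HMR}, and for $N=1$ it is the Camassa-Holm equation \cite{CH}. We refer to \cite{CL,YY} for local well-posedness and to \cite{LYZ} for singularity formation when $\alpha>0$.

Chae and Liu \cite[Theorem 2]{CL} showed that blow-up in $H^k$, $k>N/2+3$, is governed by the $\Bes$ norm of the deformation tensor. Their criterion is used, for instance, in \cite{LYZ} and in the recent ill-posedness result \cite{LYZh}. Their proof is written for $\alpha>0$. It bounds $m$ in $L^p$, $W^{1,p}$, $W^{2,p}$ and $H^k$, one after another, by means of singular integrals, commutator and product estimates, and a logarithmic Sobolev inequality.

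The shortest later route known to us goes through the estimate
$$
\frac{d}{dt}\|u\|_{H^k}\le C\|\nabla u\|_{L^\infty}\|u\|_{H^k},
$$
which Li and Yin \cite{LY} obtained uniformly for bounded $\alpha$. They rewrite (EP) as a nonlocal transport equation. They then apply a Kato-Ponce type commutator estimate, a variant of it containing $(1-\alpha\Delta)^{-1}$, a Moser product estimate, and a separate cancellation lemma for the terms that are of top order when $\alpha=0$. Zhang and Yan \cite{ZY} also rely on commutator estimates and transport theory for their Lipschitz blow-up criterion.

Here we dispense with the nonlocal form and with all of these estimates. We use only that (EP) is a translation invariant quadratic conservation law which preserves the energy. Polarizing the conservation of energy gives the identity (\ref{key}) below, and H\"older's and Bernstein's inequalities bound each of its three terms. The parameter $\alpha$ enters through a single factor, which cancels. What we claim as new is this proof; the range $k>N/2+1$ and the uniformity in $\alpha$ can also be reached from \cite{LY}.

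Several ingredients are classical. The Lie bracket form of the equation is Arnold's \cite{Ar}. Estimating an energy flux through increments comes from the work on Onsager's conjecture \cite{CET,CCFS}, and dyadic fluxes were applied to blow-up criteria in \cite{Lu}. The splitting into low and high frequencies, and the use of the first moment of a kernel, are the elementary steps behind the usual commutator lemmas \cite[Chapter 2]{BCD}. The final logarithmic argument follows \cite{BKM,KOT}.

The paper is arranged as follows. Section 2 introduces the trilinear form of (EP). In Section 3 we prove the main theorem, the blow-up criterion, and then the finite time blow-up for $\alpha=0$. Sections 4 and 5 treat the zero $\alpha$ limit and the Liouville type theorem. We use no result of \cite{CL}, and we do not revisit local existence.

\section{Preliminaries}

In this section we put (EP) in weak form and record the properties that we need. Repeated indices are summed, $\|\cdot\|_p$ is the norm of $L^p(\R^N)$, and $H^\infty=\bigcap_sH^s$. Set
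$$
A=1-\alpha\Delta,\qquad
\langle f,g\rangle=\int(f\cdot g+\alpha\nabla f:\nabla g)\,dx,\qquad
E(f)=\langle f,f\rangle,
$$
and $\mathcal N(u,m)=(u\cdot\nabla)m+(\nabla u)^\top m+(\dv u)m$. For $f,h\in H^s$ with $s>N/2+3$, integration by parts gives
\begin{align}
-\int\mathcal N(f,Af)\cdot h\,dx
&=\big\langle f,\,(f\cdot\nabla)h-(h\cdot\nabla)f\big\rangle\label{br}\\
&=\int\big(T_{ij}(f)\,\partial_jh_i+\alpha f_j\,\partial_lf_i\,\partial_j\partial_lh_i\big)\,dx,\label{cons}
\end{align}
where
$$
T_{ij}(f)=f_if_j+\alpha(\nabla f_i\cdot\nabla f_j-\partial_if\cdot\partial_jf)
+\tfrac12\delta_{ij}(|f|^2+\alpha|\nabla f|^2)
$$
is the symmetric stress tensor of \cite{CL}. To pass from (\ref{br}) to (\ref{cons}), expand and integrate by parts the single term $-\frac12h\cdot\nabla(|f|^2+\alpha|\nabla f|^2)$.

Let $B(f,g;h)$ be the trilinear form, symmetric in $f$ and $g$, for which $B(f,f;h)$ equals (\ref{cons}). It is defined for $f,g\in H^1$ and $\nabla h\in W^{1,\infty}$. It is unchanged when all three arguments are translated by the same vector.

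\begin{defin}
A field $u\in L^\infty_{loc}([0,T);H^1)$ is a weak solution of (EP) with data $u_0\in H^1$ if, for every $h\in C_0^\infty(\R^N)$,
\begin{equation}\label{weak}
\langle u(t),h\rangle=\langle u_0,h\rangle+\int_0^tB(u,u;h)\,d\tau,\qquad 0\le t<T.
\end{equation}
\end{defin}

By (\ref{br}), classical solutions are weak solutions. By density, (\ref{weak}) holds for all $h\in H^\infty$. For $\la>0$ we write
$$
[f]_\la=|f|+\la^{-1}|\nabla f|.
$$

\begin{lem}
For every $\la>0$, with $C=C(N)$,
\begin{equation}\label{bound}
|B(f,g;h)|\le C(1+\alpha\la^2)\int[f]_\la\,[g]_\la\,[\nabla h]_\la\,dx.
\end{equation}
Moreover, for $f,g\in H^\infty$,
\begin{equation}\label{polar}
2B(f,g;g)=-B(g,g;f).
\end{equation}
\end{lem}

\noindent{\it Proof }
Each term of (\ref{cons}) has a derivative on $h$. The terms with the factor $\alpha$ have two further derivatives, at most one on each factor. This gives (\ref{bound}). By (\ref{br}), $B(v,v;v)=0$ for all $v\in H^\infty$. Take $v=g+sf$; the coefficient of $s$ gives (\ref{polar}). $\square$

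\medskip
Fix a smooth radial function $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $\la\in2^{\mathbb Z}$ put
$$
P_\la=\chi(D/\la),\qquad Q_\la=P_\la-P_{\la/2},\qquad
\|f\|_{\Bes}=\sup_\la\|Q_\la f\|_\infty .
$$
Other smooth dyadic partitions give equivalent norms. The symbol of $Q_\la$ vanishes unless $\la/2<|\xi|<2\la$, and
$$
Q_\la f=\int K_\la(y)f^y\,dy,\qquad f^y=f(\cdot-y),\qquad K_\la(y)=\la^NK(\la y),
$$
with $K$ an even Schwartz function. By Young's inequality, $P_\la$ and $Q_\la$ are bounded on $L^2$ and $L^\infty$ uniformly in $\la$. We also recall Bernstein's inequalities \cite[Lemma 2.1]{BCD}: if $\hat f$ is supported in $|\xi|\le2\la$, then
$$
\|\nabla f\|_p\le C\la\|f\|_p\quad(p=2,\infty),\qquad
\|f\|_\infty\le C\la^{N/2}\|f\|_2 .
$$

\section{Finite time blow up}

We first prove the blow-up criterion, and then turn to the case $\alpha=0$. Let $S_{ij}=\frac12(\partial_iu_j+\partial_ju_i)$ be the deformation tensor.

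\begin{thm}\label{main}
Let $\alpha\ge0$, $k>N/2+1$ and $0<t_*<\infty$, and let $u\in C([0,t_*);H^k(\R^N))$ solve (EP). Then
$$
\limsup_{t\to t_*}\|u(t)\|_{H^k}=\infty
\quad\mbox{if and only if}\quad
\int_0^{t_*}\|S(t)\|_{\Bes}\,dt=\infty .
$$
\end{thm}

\noindent{\it Remark 1 }
The case $k>N/2+3$ is Theorem 2 of \cite{CL}. The index $k$ need not be an integer. The constants below depend only on $N$, $k$ and an upper bound for $\alpha$.

\medskip
\noindent{\it Proof of Theorem \ref{main} }
Put $L(t)=\|\nabla u(t)\|_\infty$. Since $\|S\|_{\Bes}\le CL\le C\|u\|_{H^k}$, the integral is finite if $u$ stays bounded in $H^k$. We prove the converse in three steps.

\medskip
{\it Step 1: one shell.}\quad
Fix a dyadic $\la\ge2$ and set
$$
a=P_{\la/8}u,\qquad b=u-a,\qquad w=Q_\la u=Q_\la b .
$$
By (\ref{weak}), the band-limited field $w$ is $C^1$ in time with values in every $H^s$, and
$$
\frac12\frac d{dt}E(w)=B(u,u;Q_\la w)=B(b,b;Q_\la w)+2B(a,b;Q_\la w).
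$$
The term $B(a,a;Q_\la w)$ is absent because products of two derivatives of $a$, of any orders, have spectrum in $|\xi|\le\la/2$. As $K_\la$ is even and $B$ is translation invariant,
\begin{align*}
B(a,b;Q_\la w)&=\int K_\la(y)B(a^y,b^y;w)\,dy\\
&=B(a,w;w)+\int K_\la(y)B(a^y-a,b^y;w)\,dy .
\end{align*}
Applying (\ref{polar}) to $B(a,w;w)$, we arrive at the key identity
\begin{equation}\label{key}
\begin{split}
\frac12\frac d{dt}E(w)={}&B(b,b;Q_\la w)-B(w,w;a)\\
&+2\int K_\la(y)B(a^y-a,b^y;w)\,dy .
\end{split}
\end{equation}

In each term one factor is controlled by $L$ and the other two by $b$. Indeed, Bernstein's inequality and the mean value theorem give the pointwise bounds
$$
[\nabla Q_\la w]_\la+[\nabla a]_\la\le CL,\qquad [a^y-a]_\la\le CL|y| .
$$
Since $\hat b$ vanishes for $|\xi|\le\la/8$, Plancherel's theorem gives
$$
\|[b]_\la\|_2+\|[w]_\la\|_2+\la^{-1}\|[\nabla w]_\la\|_2\le C\la^{-1}\|\nabla b\|_2 .
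$$
Insert these bounds in (\ref{bound}). In the third term of (\ref{key}), the extra factor $\la|y|$ is harmless, because $\int|K_\la(y)|\,\la|y|\,dy$ does not depend on $\la$. We obtain
\begin{equation}\label{flux}
\frac1{1+\alpha\la^2}\Big|\frac d{dt}E(Q_\la u)\Big|
\le CL\,\la^{-2}\int_{|\xi|\ge\la/8}|\xi|^2|\hat u|^2\,d\xi .
\end{equation}

{\it Step 2: summation.}\quad
Since $E(Q_\la u)$ is comparable to $(1+\alpha\la^2)\|Q_\la u\|_2^2$, the quantity
$$
Y=E(P_1u)+\sum_{\la\ge2}\la^{2k}\frac{E(Q_\la u)}{1+\alpha\la^2}
$$
is comparable to $\|u\|_{H^k}^2$. For its first term, (\ref{bound}) with $\la=1$ gives
$$
\frac d{dt}E(P_1u)=2B(u,u;P_1^2u)\le CL\|u\|_{H^1}^2 .
$$
For the others, integrate (\ref{flux}) in time, multiply by $\la^{2k}$ and sum. As $k>1$, we have $\sum_{\la\le8|\xi|}\la^{2k-2}\le C|\xi|^{2k-2}$. Hence
\begin{equation}\label{Y}
Y(t)\le Y(0)+C\int_0^tL\,Y\,d\tau .
\end{equation}

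{\it Step 3: the logarithm.}\quad
From $\Delta u_i=2\partial_jS_{ij}-\partial_iS_{jj}$ we see that $\nabla Q_\la u$ is obtained from $Q_\la S$ by the multipliers $\xi_j\xi_l/|\xi|^2$. Cut off smoothly to $|\xi|\sim\la$, these have kernels whose $L^1$ norms do not depend on $\la$. Together with Bernstein's inequality this gives, for $n\in\mathbb Z$,
$$
\|\nabla Q_{2^n}u\|_\infty\le C\min\big\{\|S\|_{\Bes},\ 2^{-\varepsilon|n|}\|u\|_{H^k}\big\},
$$
where $\varepsilon=\min\{1,k-N/2-1\}>0$. Sum over $n$, using the first bound when $\varepsilon|n|\le\log_2(e+\|u\|_{H^k})$ and the second otherwise. We find
$$
L\le C(1+\|S\|_{\Bes})\log(e+Y).
$$
Let $Z(t)$ be $e$ plus the right side of (\ref{Y}). Then $e+Y\le Z$, and so $Z'\le C(1+\|S\|_{\Bes})Z\log Z$. Therefore
$$
\log(e+Y(t))\le\log(e+Y(0))\exp\Big(C\int_0^t(1+\|S\|_{\Bes})\,d\tau\Big).
$$
Thus $u$ is bounded in $H^k$ on $[0,t_*)$ if $\int_0^{t_*}\|S\|_{\Bes}\,dt<\infty$. $\square$

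\bigskip
For $\alpha=0$, Theorem 3 of \cite{CL} gives blow-up for odd data with $\dv u_0(0)<0$. The Riccati inequality found there needs only a zero of $u_0$, so symmetry and uniqueness can be left out of the argument.

\begin{thm}
Let $\alpha=0$ and $k>N/2+2$, and let $u\in C([0,T);H^k(\R^N))$ solve (EP). If $u_0(x_0)=0$ and $\dv u_0(x_0)<0$, then $T\le1/|\dv u_0(x_0)|$.
\end{thm}

\noindent{\it Proof }
The equation reads $\partial_tu=-(2S+(\dv u)I)u$. At $x_0$ this is a linear ordinary differential equation with zero data, so $u(x_0,t)=0$ for all $t$. Taking the divergence at $x_0$, we see that $d(t)=\dv u(x_0,t)$ satisfies
$$
d'=-2|S|^2-d^2\le-d^2 .
$$
Hence $d<0$ and $0>1/d(t)\ge1/d(0)+t$ on $[0,T)$. $\square$

\section{Zero $\alpha$ limit for weak solutions}

In this section we prove the convergence rate of \cite[Theorem 4]{CL} for weak solutions that satisfy the energy inequality. We use the relative energy method \cite{Da}.

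\begin{thm}\label{limit}
Let $U\in L^\infty(0,T;H^1)$ be a weak solution of (EP) with $\alpha>0$ and data $U_0$, such that $E(U(t))\le E(U_0)$ for all $t$. Let $u\in L^\infty(0,T;H^k)\cap Lip(0,T;H^2)$, $k>N/2+3$, solve (EP) with $\alpha=0$ and data $u_0$. Then
$$
\sup_{0\le t<T}E(U(t)-u(t))^{1/2}\le C\big(\alpha+E(U_0-u_0)^{1/2}\big),
$$
where $C$ depends only on $N$, $k$, $T$ and the two norms of $u$.
\end{thm}

\noindent{\it Remark 2 }
The energy inequality is not assumed in \cite{CL}, but the estimate fails without it. Take $N=\alpha=1$, $c>0$, and the peakon-antipeakon solution \cite{CH,BC}
$$
U=c\coth(ct)\big(e^{-|x-q|}-e^{-|x+q|}\big),\qquad q=\log\cosh(ct),\quad t>0 .
$$
Here $E(U(t))=4c^2$ and $\|U(t)\|_\infty=c\tanh(ct)$, so $U(t)\to0$ weakly in $H^1$ as $t\to0$. Thus $U$ is a weak solution with $U_0=0$, and it violates the estimate with $u=0$ when $c$ is large. The field $U(x/\sqrt\alpha,t/\sqrt\alpha)$ does the same for any $\alpha>0$.

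\medskip
\noindent{\it Proof of Theorem \ref{limit} }
For $\alpha\ge1$ the claim follows from the energy inequality and the triangle inequality, since $E(u)^{1/2}\le C\alpha$. Let $\alpha<1$ and $w=U-u$. We have
$$
A\partial_tu+\mathcal N(u,Au)=\alpha r,\qquad r=-\Delta\partial_tu-\mathcal N(u,\Delta u),\qquad\|r\|_2\le C .
$$
Extend $B(u,u;h)$ to $h\in H^1$ by the left side of (\ref{br}). The antisymmetry of the bracket in (\ref{br}) gives
$$
B(U,U;u)+B(u,u;U)=B(w,w;u),
$$
first for $U\in C_0^\infty$ and then for $U\in H^1$ by density. After mollification and cut-off, $u$ is an admissible time-dependent test field for $U$. Therefore
$$
\frac d{dt}\langle U,u\rangle=B(w,w;u)+\alpha\int r\cdot U\,dx,\qquad
\frac12\frac d{dt}E(u)=\alpha\int r\cdot u\,dx .
$$
Since $E(w)=E(U)-2\langle U,u\rangle+E(u)$, the energy inequality yields
$$
E(w(t))\le E(w(0))-2\int_0^t\Big(B(w,w;u)+\alpha\int r\cdot w\,dx\Big)d\tau .
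$$
By (\ref{bound}) with $\la=\alpha^{-1/2}$, the integrand is at most $C(E(w)+\alpha^2)$ in absolute value. Gronwall's lemma finishes the proof. $\square$

\section{Liouville type theorem for stationary solutions}

A stationary weak solution is a field $u$ with $B(u,u;h)=0$ for all $h\in C_0^\infty(\R^N)$. For $\alpha=0$ this makes sense for $u\in L^2$. The following result is \cite[Theorem 5]{CL}. We keep its trace argument and replace the cut-off functions by the Fourier transform.

\begin{thm}
Let $u$ be a stationary weak solution of (EP), with $u\in H^1(\R^N)$ if $\alpha>0$ and $u\in L^2(\R^N)$ if $\alpha=0$. Then $u=0$.
\end{thm}

\noindent{\it Proof }
By (\ref{cons}), $\partial_jT_{ij}=\partial_j\partial_l(\alpha u_j\partial_lu_i)$, where $T_{ij}=T_{ij}(u)$ and $\alpha u_j\partial_lu_i$ are integrable. So $\hat T_{ij}$ is continuous and $\xi_j\hat T_{ij}(\xi)=O(|\xi|^2)$. Dividing by $|\xi|$ and letting $\xi\to0$ along each axis, we get $\int T_{ij}\,dx=0$. The trace gives
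$$
\int\big((N+2)|u|^2+\alpha N|\nabla u|^2\big)\,dx=0 .\qquad\square
$$

\end{document}
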